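\documentclass[11pt,letterpaper]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\xhdr}[1]{\medskip\noindent{\bf #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CMON}{\ensuremath{\mathtt{CMON}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\title{Implicit Payment Computation without Rescalable Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Babaioff, Kleinberg and Slivkins showed that any cycle-monotone allocation rule can be turned into a truthful mechanism that calls the rule once and almost always keeps its outcome, provided that types are non-negative and can be scaled down to zero. We show that what such a reduction really needs is connectivity. We give a single-call transformation for every type space that is connected by paths of finite length and is separable in the path distance, with no assumption of convexity, sign or finite dimension.

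On the negative side, for dot-product valuations such paths must exist unless the types lie on a line, even if finitely many extra calls are allowed for computing payments. On a discrete multi-parameter domain, every transformation ignores the bids. In particular, a non-collinear semialgebraic type space admits single-call transformations if and only if its closure is connected. If such a space is bounded and has dimension $D\ge 2$, our payments have bounded $p$-th moments for every $p<D/(D-1)$. This exponent is optimal for every $D$.
\end{abstract}

\xhdr{Keywords.} algorithmic mechanism design, multi-parameter mechanisms, single-call reductions.

\section{Introduction}

This paper asks on which type spaces truthful payments can be generated from one run of an allocation rule. The main theorem of Babaioff, Kleinberg and Slivkins \cite[Theorem 3.1]{BKS13} shows that they can be when types are non-negative and \emph{rescalable}: every type may be multiplied by any factor in $[0,1]$. Their transformation shrinks each bid with a small probability, calls a cycle-monotone rule on the result, and pays a rebate to each agent whose bid was shrunk. It applies even under the ``no-simulation'' constraint, where the only way to learn what the rule does is to carry out its decision.

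Rescalability is built into that construction, and it excludes many domains. Values may be bounded away from zero. Valuations may be normalized, say so that the best outcome is worth $1$ and the worst is worth $0$. The private parameter may be a discount factor, which enters the valuation non-linearly. The set of types may be finite. In each case a shrunken bid need not be a type, so the allocation rule need not be defined on it.

Our first result removes both rescalability and non-negativity (Theorem~\ref{thm:main}). It suffices that any two types are joined by a path of finite length through the type space, and that countably many types are dense in the resulting path distance. With a small probability we replace the bid by a random point on a fixed countable network of paths. This point does not depend on the bid, so cycle-monotonicity is preserved whatever the shape of the domain. The bid only determines which paths earn a rebate.

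\xhdr{Where the transformation stops.}
One would like a theorem with no hypothesis on the type space at all. We prove that there is none. For dot-product valuations on a Borel set that is not contained in a line, paths of finite length are necessary (Theorem~\ref{thm:neg}). This remains true if the mechanism may simulate the rule finitely many more times to compute payments. With simulation the condition is also sufficient, so we obtain an exact characterization. Without simulation we obtain the same characterization among all spaces that are separable in the path distance, which include all open, countable and semialgebraic sets. For countable spaces the failure is complete: the allocation cannot depend on the bid.

The new domains come at a price. The rebates of \cite{BKS13} are bounded and never negative, and ours need not be either. We show that this is unavoidable, and find the exact worst-case moment threshold for the payments in each dimension (Theorem~\ref{thm:limits}). We also show that separability cannot simply be deleted from our hypothesis. We do not classify the non-separable spaces in the no-simulation model.

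\xhdr{Related work.}
Single-call transformations were introduced for single-parameter domains in the conference version of \cite{BKS15}, and were extended to multi-parameter domains in \cite{BKS13}. The journal version \cite{BKS15} retains both hypotheses of the extension, and we know of no later work that removes them. Our treatment of star-shaped domains is that construction with the origin moved. Wilkens and Sivan \cite{WS12} characterize the single-call reductions, and optimize their risk, for single-parameter rules and for maximal-in-distributional-range rules. Our notion of a transformation follows theirs.

Estimating the payment integral at a random point goes back to Archer et al.\ \cite{APTT04}. Replacing a single-parameter bid by an independent sample is used by Hartline et al.\ \cite{HJNZ19}. Our construction carries these two ideas to general type spaces, and our moment bound uses the chaining method of Dudley and Pisier (see \cite{LT91}). Dughmi et al.\ \cite{DHKN21} obtain exact incentives from samples in a different model, where the number of samples is unbounded and the samples influence the allocation.

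Connectivity is a familiar hypothesis for revenue equivalence, which concerns the uniqueness of payments \cite{Holmstrom79,MS02,CO07,HMUV09}. Our question is whether \emph{some} truthful payments can be estimated without bias, and non-uniqueness might be expected to help. Our necessity proof shows that it does not. Its last step uses Smirnov's decomposition of vector measures into curves \cite{Smirnov93}.

\section{Preliminaries}

\xhdr{Types, outcomes, and allocation rules.}
There are $n$ agents and a measurable space $\mO$ of outcomes. A type is a bounded measurable function $x:\mO\to\R$, with norm $\|x\|=\sup_o|x(o)|$. Agent $i$ has a type space $\T_i$, equipped with its Borel $\sigma$-algebra, and bids an element $b_i\in\T_i$. Utilities are quasi-linear and agents are risk-neutral. An allocation rule $\mA$ maps bid vectors measurably to distributions over outcomes. It is defined only on $\T_1\times\dots\times\T_n$. We write $\ip{x}{\mu}$ for the expectation of $x$ under a distribution $\mu$.

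The randomness of $\mA$ may include an \emph{external seed}, such as user clicks, whose distribution is unknown to the mechanism. A property holds \emph{stochastically} if it holds on average over this seed, and \emph{ex post} if it holds for each value of the seed. Our transformations do not depend on $\mA$, so one proof covers both versions.

\xhdr{Truthfulness characterization.}
Consider a rule $a$ for a single agent with type space $\T$. A \emph{potential} for $a$ is a function $u:\T\to\R$ with
\begin{equation}\label{eq:pot}
u(y)\ \ge\ u(x)+\ip{y-x}{a(x)}\qquad\text{for all }x,y\in\T .
\end{equation}
A mechanism with rule $a$ is truthful exactly when the expected utility of a truthful agent is a potential. By Rochet's theorem \cite{Rochet87}, a potential exists if and only if $a$ is \emph{cycle-monotone} (\CMON): $\sum_j\ip{x_{j+1}-x_j}{a(x_j)}\le0$ for every finite cycle of types. These inequalities are linear in $a$, so averages of \CMON{} rules are \CMON. A rule for $n$ agents is \CMON{} if it is so for each agent, whatever the others bid.

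\xhdr{Transformations.}
A \emph{$k$-call transformation with parameter $\delta$} is a procedure, independent of $\mA$, of the following form. From the bid vector $b$ and its own random seed it measurably computes a modified bid vector $Y$, with $\Pr[Y_i=b_i]\ge1-\delta$ for each $i$. It calls $\mA(Y)$ and implements the outcome. It then makes $k-1$ independent \emph{simulated} calls, possibly adaptively. Payments are computed from $b$, the seed and the $k$ outcomes. We require that for every \CMON{} rule $\mA$, the payments are integrable and the mechanism is truthful in expectation. The no-simulation constraint is the case $k=1$, which we call \emph{single-call}.

\xhdr{Geometry of the type space.}
A \emph{path of length at most $L$} from $x\in\T$ to $y\in\T$ is an $L$-Lipschitz map $\gamma$ from $[0,1]$ to the bounded measurable functions on $\mO$, with $\gamma(0)=x$ and $\gamma(1)=y$, such that for almost every $t$:
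\[
\gamma(t)\in\T,\qquad\text{and the derivative }\dot\gamma(t)(o)\text{ exists for every }o\in\mO .
\]
Let $\dist(x,y)\in[0,\infty]$ be the infimum of such $L$. It satisfies the triangle inequality, and $\dist(x,y)\ge\|x-y\|$. We call $\T$
\begin{itemize}
\item \emph{linked} if $\dist(x,y)<\infty$ for all $x,y\in\T$;
\item \emph{path-separable} if some countable subset is dense with respect to $\dist$;
\item \emph{star-shaped} with center $c$ if it contains the segment from $c$ to each of its points.
\end{itemize}
Rescalable means star-shaped with center $0$. We use the following standard form of the envelope theorem (cf.\ \cite{MS02}).

\begin{lemma}\label{lm:env}
A potential $u$ for $a$ is $1$-Lipschitz in the norm, and for every path $\gamma$ from $x$ to $y$,
\[
u(y)-u(x)=\int_0^1\ip{\dot\gamma(t)}{a(\gamma(t))}\,dt .
\]
\end{lemma}
\begin{proof}
The function $\bar u(z)=\sup_{w\in\T}[u(w)+\ip{z-w}{a(w)}]$ equals $u$ on $\T$ and is a supremum of $1$-Lipschitz functions. So $\varphi=\bar u\circ\gamma$ is Lipschitz. For almost every $t$, $\varphi'(t)$ and $\dot\gamma(t)$ exist and $\gamma(t)\in\T$. For such $t$ we have $\varphi(s)-\varphi(t)\ge\ip{\gamma(s)-\gamma(t)}{a(\gamma(t))}$ for all $s$, with equality at $s=t$. Dominated convergence gives $\varphi'(t)=\ip{\dot\gamma(t)}{a(\gamma(t))}$. Now integrate.
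\end{proof}

\xhdr{Dot-product valuations.}
Here each outcome gives the agent an allocation $\alpha(o)\in\R^d$, and a type is a vector $x\in\R^d$ with value $x\cdot\alpha(o)$. We assume that $\T\subset\R^d$ is Borel, and that the allocations are bounded and affinely span $\R^d$. (Without the last assumption, some direction in $\R^d$ has no effect on preferences.) A path is then just a Lipschitz curve that lies in $\T$ at almost every time. Any countable union of convex sets and $C^1$ submanifolds is path-separable. We write $|\cdot|$ for the Euclidean norm, and also for the total variation of a measure.

\section{The transformation for connected type spaces}\label{sec:pos}

This section contains our positive result. Fix a \emph{base type} $c_i\in\T_i$ for each agent. If we use that $\T_i$ is star-shaped, $c_i$ is a center; otherwise it is arbitrary. Let $N_i(r)$ be the least size of a subset of $\T_i$ that has a point at path distance less than $r$ from every type.

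\begin{theorem}\label{thm:main}
Suppose that each $\T_i$ is either star-shaped, or linked and path-separable. For every $\delta\in(0,1)$ there is a transformation $\mM_\delta$ with parameter $\delta$ that has the following properties for every stochastically \CMON{} rule $\mA$.
\begin{itemize}
\item[(a)] [Structure] $\mM_\delta$ is single-call. Payments depend only on the bids, the mechanism's seed and the realized outcome.
\item[(b)] [Incentives] $\mM_\delta$ is stochastically truthful, and is ex-post truthful if $\mA$ is ex-post \CMON. If all types of agent $i$ are pointwise at least $c_i$, his expected utility is non-negative.
\item[(c)] [Performance] With probability at least $(1-\delta)^n\ge1-n\delta$, the rule is called on the original bids. For non-negative types, the expected welfare is at least $(1-\delta)^n$ times that of $\mA$.
\item[(d)] [Payments] If $c_i\ge0$, the payment $P_i$ has non-negative expectation. If $b_i=c_i=0$ then $P_i=0$. In the star-shaped case, $|P_i|\le\|b_i\|+\|b_i-c_i\|/\delta$. In the other case, if $\dist(c_i,x)<R$ for all $x\in\T_i$, and $1<p<\infty$ and $\frac1p+\frac1q=1$, then $\mM_\delta$ can be chosen so that
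\begin{equation}\label{eq:moment}
\bigl(\E|P_i|^p\bigr)^{1/p}\ \le\ \max(\|b_i\|,\|c_i\|)+4\,\delta^{-1/q}\int_0^R N_i(r)^{1/q}\,dr .
\end{equation}
\end{itemize}
\end{theorem}

When all type spaces are rescalable and each $c_i=0$, the mechanism is exactly that of \cite{BKS13}, and it keeps the further guarantees proved there.

\xhdr{The transformation.}
A \emph{resampler} for $(\T,c)$ assigns to each $x\in\T$ a random type $Y_x$ and a random \emph{rebate function} $Z_x:\mO\to\R$. We require that $\Pr[Y_x=x]\ge1-\delta$, that $\|Z_x\|$ has an integrable upper bound, that $Z_c=0$, and that for every single-agent \CMON{} rule $a$,
\begin{equation}\label{eq:resampler}
\tilde u(x)=\E\ip{Z_x}{a(Y_x)}\quad\text{is a potential for}\quad\tilde a(x)=\E\,a(Y_x).
\end{equation}
Given a resampler for each agent, $\mM_\delta$ proceeds as follows.
\begin{enumerate}
\item Independently for each agent $i$, apply his resampler to $b_i$, obtaining $(Y_i,Z_i)$.
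\item Call $\mA(Y_1,\dots,Y_n)$ and implement the outcome $o$.
\item Charge agent $i$ the amount $P_i=b_i(o)-Z_i(o)$.
\end{enumerate}

\xhdr{Resampling on a skeleton.}
A \emph{skeleton} is a countable family of paths $\gamma_e$, of lengths at most $L_e$, together with a \emph{route} $E(x)$ for each type $x$. The route of $c$ is empty. Any other route is a sequence of distinct indices $e_1,e_2,\dots$ with $\sum_jL_{e_j}<\infty$, such that the first path starts at $c$, each path starts where the previous one ends, and the endpoints converge in norm to $x$.

Every linked, path-separable space has a skeleton. Take a countable dense set $S\ni c$. For all $j\ge1$ and $s,s'\in S$, take a path indexed by $(j,s,s')$ from $s$ to $s'$, of length at most $\dist(s,s')+2^{-j}$. The route of $x\neq c$ follows a sequence $s_0=c,s_1,s_2,\dots$ in $S$ with $\dist(s_j,x)<2^{-j}$ for $j\ge1$.

Fix weights $\pi_e>0$ that sum to $1$. With probability $1-\delta$, let $Y_x=x$ and $Z_x=0$. Otherwise draw $e$ according to $\pi$ and $t$ uniformly from $[0,1]$, and let
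\begin{equation}\label{eq:skeleton}
Y_x=\gamma_e(t),\qquad
Z_x=(x-c)+\frac{1-\delta}{\delta\,\pi_e}\;\ind\{e\in E(x)\}\;\dot\gamma_e(t).
\end{equation}
(On the null set where $\gamma_e(t)\notin\T$ or the derivative does not exist, take $Y_x=c$ and $Z_x=0$.)

\begin{lemma}\label{lm:skeleton}
This procedure is a resampler.
\end{lemma}
\begin{proof}
We have $Z_c=0$, and the obvious bound on $\|Z_x\|$ has expectation at most $\delta\|x-c\|+\sum_{e\in E(x)}L_e<\infty$. Let $u$ be a potential for $a$, and let $\bar a=\E\,a(\gamma_e(t))$, which does not depend on $x$. Then $\tilde a(x)=(1-\delta)a(x)+\delta\bar a$. By Lemma~\ref{lm:env}, the integrals along the route telescope:
\begin{align*}
\tilde u(x)&=\delta\ip{x-c}{\bar a}+(1-\delta)\sum_{e\in E(x)}\int_0^1\ip{\dot\gamma_e(t)}{a(\gamma_e(t))}\,dt\\
&=\delta\ip{x-c}{\bar a}+(1-\delta)\bigl(u(x)-u(c)\bigr).
\end{align*}
This is a potential for $\tilde a$.
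\end{proof}

\xhdr{Resampling toward a center.}
For star-shaped $\T$ we follow \cite{BKS13}. Let $\chi=1$ with probability $1-\delta$, and otherwise let $\chi=U^{1/(1-\delta)}$ with $U$ uniform on $(0,1)$. Put
\[
Y_x=c+\chi(x-c),\qquad Z_x=\ind\{\chi<1\}\,(x-c)/\delta .
\]
We verify \eqref{eq:resampler}. Since $Y_y-Y_x=\chi(y-x)$, the function $\E[(u(Y_x)-u(c))/\chi]$ is a potential for $\tilde a$. By Lemma~\ref{lm:env} it equals $\E\,g(\chi V)$, where $g(t)=\ip{x-c}{a(c+t(x-c))}$ and $V$ is an independent uniform variable on $[0,1]$. The variables $\chi V$ and $U^{1/(1-\delta)}$ both have $m$-th moment $(1-\delta)/(m+1-\delta)$ for all $m$, so they have the same law. Hence $\E\,g(\chi V)=\E[g(\chi)\mid\chi<1]=\tilde u(x)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (a) and (c) hold by construction. Fix $i$ and $b_{-i}$, and drop the index $i$. The rule $a(y)=\E\,\mA(y,Y_{-i})$ is an average of \CMON{} rules, so it is \CMON. By independence, the bid $x$ yields the outcome distribution $\tilde a(x)$ and the expected payment $\ip{x}{\tilde a(x)}-\tilde u(x)$. Truthfulness follows from \eqref{eq:resampler}. The same argument with the external seed fixed gives ex-post truthfulness. Since $\tilde u(c)=0$, applying \eqref{eq:pot} in both directions gives
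\[
\tilde u(x)\ge\ip{x-c}{\tilde a(c)},\qquad \ip{x}{\tilde a(x)}-\tilde u(x)\ge\ip{c}{\tilde a(x)} .
\]
This proves (b) and the first claim of (d). The next two claims of (d) are immediate from the definitions.

It remains to prove \eqref{eq:moment}, and we may assume that the integral is finite. Let $r_j=2^{-j}R$ and $S_0=\{c\}$. For $j\ge1$ let $S_j$ be a set of size $N_j=N(r_j)$ with a point at distance less than $r_j$ from every type. Give each $s\in S_j$ a parent in $S_{j-1}$, and a path from that parent of length at most $r_{j-1}$. These paths form a locally finite tree.

For a type $x$, keep the nodes of each level $j$ that are within distance $2r_j$ of $x$. Every level keeps a node, and the parent of a kept node is kept, since $2r_j+r_{j-1}=2r_{j-1}$. By K\"onig's lemma the kept nodes contain an infinite branch. This branch is the route of $x$.

Let $\kappa_j=r_{j-1}N_j^{1/q}$ and $\Sigma=\sum_{j\ge1}\kappa_j$. As $r_{j-1}=4(r_j-r_{j+1})$ and $N$ is non-increasing, $\Sigma\le4\int_0^RN(r)^{1/q}dr$. Give each path of level $j$ the weight $\pi_j=\kappa_j/(N_j\Sigma)$. By \eqref{eq:skeleton}, $|P|\le\max(\|b\|,\|c\|)+X$, where $X=r_{j-1}/(\delta\pi_j)$ if the level-$j$ path of the route is drawn, and $X=0$ if no path of the route is drawn. Finally,
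\[
\E X^p\le\sum_j\delta\pi_j\Bigl(\frac{r_{j-1}}{\delta\pi_j}\Bigr)^p
=\delta^{1-p}\,\Sigma^{p-1}\sum_j\frac{r_{j-1}^pN_j^{p-1}}{\kappa_j^{p-1}}
=\delta^{1-p}\,\Sigma^p .\qedhere
\]
\end{proof}

\xhdr{Semialgebraic type spaces.}
A set is \emph{semialgebraic} if it is a finite Boolean combination of sets defined by polynomial inequalities.

\begin{corollary}\label{cor:semi}
For dot-product valuations, a semialgebraic type space with connected closure is linked and path-separable. If it is also bounded and has dimension $D\ge2$, then for each $1<p<D/(D-1)$ we can achieve $\E|P_i|^p=O(\delta^{1-p})$, uniformly over bids and allocation rules.
\end{corollary}
\begin{proof}
The set is a finite union of connected semialgebraic $C^1$ submanifolds, each of which is linked and path-separable. By the curve selection lemma, any point in the closure of a piece is joined to that piece by a semialgebraic arc inside it, and such arcs have finite length \cite{BCR98}. So two pieces whose closures meet are at finite path distance. This proves the first claim.

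By the Yomdin--Gromov parametrization theorem (see \cite{PW06}), a bounded semialgebraic set of dimension $D$ is a finite union of images of open cubes, of dimension at most $D$, under $C^1$ maps with bounded derivatives. Hence $R$ can be taken finite and $N(r)=O(r^{-D})$. The integral in \eqref{eq:moment} converges when $q>D$, that is, when $p<D/(D-1)$.
\end{proof}

Closed subsets of a line need no connectivity. On a line \CMON{} is ordinary monotonicity, so rounding to the nearest type extends the rule to an interval, where Theorem~\ref{thm:main} applies. The next section shows that nothing of this kind is possible once there are three non-collinear types.

\section{Impossibility result for disconnected type spaces}\label{sec:neg}

We now prove the converse. The rules that we use are randomized, with probabilities that are not revealed to the mechanism. This is the situation created by an external seed.

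\begin{theorem}\label{thm:neg}
Consider an agent with dot-product valuations whose type space $\T\subset\R^d$ is not contained in a line.
\begin{itemize}
\item[(a)] If for every $\delta>0$ there is a $k$-call transformation with parameter $\delta$, where $k$ may depend on $\delta$, then $\T$ is linked.
\item[(b)] If $\T$ is countable, then in every $k$-call transformation the distribution of this agent's modified bid does not depend on his bid. In particular, $\delta\ge2/3$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:char}
Suppose all agents have dot-product valuations with non-collinear type spaces.
\begin{itemize}
\item[(a)] Transformations with finitely many calls exist for all $\delta>0$ if and only if every $\T_i$ is linked.
\item[(b)] If every $\T_i$ is path-separable, the same holds for single-call transformations.
\item[(c)] If every $\T_i$ is semialgebraic, single-call transformations exist for all $\delta>0$ if and only if every $\T_i$ has connected closure.
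\end{itemize}
\end{corollary}
\begin{proof}
Necessity is Theorem~\ref{thm:neg}(a); note that a linked set has connected closure. Sufficiency in (b) and (c) follows from Theorem~\ref{thm:main} and Corollary~\ref{cor:semi}. For (a) we use the known two-call estimator \cite{APTT04,BKS15}. Implement $o\sim\mA(b)$ and charge each agent $j$ the amount $b_j(o)$. Choose an agent $i$ and $t\in[0,1]$ uniformly, and let $\gamma$ be a path from $c_i$ to $b_i$. Simulate $o'\sim\mA(\gamma(t),b_{-i})$ and refund $n\dot\gamma(t)(o')$ to agent $i$. By Lemma~\ref{lm:env}, the expected refund is a potential.
\end{proof}

\xhdr{Linearizing the payments.}
Fix a transformation and the bids of the other agents. Let $K(x,\cdot)$ be the law of the agent's modified bid when he bids $x$, and write $Kg(x)=\int g(z)K(x,dz)$. A \emph{\CMON{} field} is a bounded Borel map $a:\T\to\R^d$ for which some $u$ satisfies $u(y)\ge u(x)+a(x)\cdot(y-x)$ for all $x,y\in\T$.

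\begin{lemma}\label{lm:lin}
There are finite $\R^d$-valued measures $\nu_x$ on $\T$ such that, with $\nu_{xy}=\nu_y-\nu_x$, every \CMON{} field $a$ satisfies
\begin{equation}\label{eq:lin}
Ka(x)\cdot(y-x)\ \le\ \int a\cdot d\nu_{xy}\ \le\ Ka(y)\cdot(y-x)\qquad\text{for all }x,y\in\T .
\end{equation}
\end{lemma}
\begin{proof}
Choose outcomes $o_0,\dots,o_d$ whose allocations are affinely independent, with barycenter $\bar\alpha$. Let $\beta_0,\dots,\beta_d$ be the gradients of the corresponding barycentric coordinates. Let $\mA_\epsilon$ ignore the other agents and, on the bid $z$, output $o_j$ with probability $\frac1{d+1}+\epsilon\,\beta_j\cdot a(z)$. For small $\epsilon\ge0$ this is a valid rule. Its mean allocation is $\bar\alpha+\epsilon a(z)$, so it is \CMON.

Suppose the agent has type $x$ and bids truthfully. Let $Z_x$ be his realized utility, let $Y^1,\dots,Y^k$ be his entries in the $k$ calls, and let $o_{J_1},\dots,o_{J_k}$ be the answers. Write $\E_0$ for expectation under $\mA_0$. Changing measure, his expected utility under $\mA_\epsilon$ is
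\[
u_\epsilon(x)=\E_0\Bigl[Z_x\prod_{l=1}^k\bigl(1+\epsilon(d+1)\,\beta_{J_l}\cdot a(Y^l)\bigr)\Bigr].
\]
This is a polynomial in $\epsilon$. Its linear coefficient is $\int a\cdot d\nu_x$, where
\begin{equation}\label{eq:nu}
\nu_x(B)=(d+1)\,\E_0\Bigl[Z_x\sum_{l=1}^k\beta_{J_l}\,\ind\{Y^l\in B\}\Bigr].
\end{equation}
This measure is finite because $Z_x$ is integrable, and it does not depend on $a$.

Truthfulness says that $u_\epsilon(y)-u_\epsilon(x)\ge(\bar\alpha+\epsilon Ka(x))\cdot(y-x)$. At $\epsilon=0$ this is an equality, since it also holds with $x$ and $y$ exchanged. Comparing derivatives at $0$ gives the left inequality in \eqref{eq:lin}. Exchanging $x$ and $y$ gives the right one.
\end{proof}

For $\theta\in\R^d$, call a bounded Borel function $G:\T\to\R$ \emph{$\theta$-monotone} if $\theta\cdot z<\theta\cdot z'$ implies $G(z)\le G(z')$. Then $\theta G$ is a \CMON{} field. Indeed, take $u(z)=\int_0^{\theta\cdot z}g$, where $g(t)$ is the supremum of $G$ over $\{\theta\cdot z<t\}$, or $\inf G$ if that set is empty. So \eqref{eq:lin} gives
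\begin{equation}\label{eq:ridge}
KG(x)\;\theta\cdot(y-x)\ \le\ \int G\;\theta\cdot d\nu_{xy}\ \le\ KG(y)\;\theta\cdot(y-x).
\end{equation}
In particular, $KG$ is again $\theta$-monotone.

\xhdr{Analysis for countable type spaces (Theorem~\ref{thm:neg}(b)).}
For any $\theta$, the indicator of a single type $z$ is a difference of two $\theta$-monotone functions: add it to the indicator of $\{z':\theta\cdot z'>\theta\cdot z\}$. When $\theta\perp y-x$, both outer terms of \eqref{eq:ridge} vanish, so $\theta\cdot\nu_{xy}(\{z\})=0$. Since $\T$ is countable, it follows that $\nu_{xy}=(y-x)\kappa_{xy}$ for a signed measure $\kappa_{xy}$.

Take distinct types $x,y$, and a type $w$ off their line. We have $\nu_{xy}+\nu_{yw}+\nu_{wx}=0$. The only linear relations among the three sides of a triangle have equal coefficients, so the three measures $\kappa_{xy},\kappa_{yw},\kappa_{wx}$ equal one measure $\kappa$.

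Choose $\theta$ with $\theta\cdot w<\theta\cdot x<\theta\cdot y$, and let $G$ be $\theta$-monotone. The left inequality in \eqref{eq:ridge} gives $KG(x)\le\int G\,d\kappa$ for the pair $(x,y)$, and $KG(x)\ge\int G\,d\kappa$ for the pair $(x,w)$. So $K(x,\cdot)$ and $\kappa$ agree on every singleton, and are equal. By symmetry $K(y,\cdot)=\kappa$ as well. Thus $K(x,\cdot)$ does not depend on $x$. It gives mass at least $1-\delta$ to each of at least three types, so $\delta\ge2/3$. \qed

\subsection{Analysis of the general case: proof of Theorem~\ref{thm:neg}(a)}

Say that $\T$ \emph{has no gaps} if, for every $\theta$, the set $\{\theta\cdot z:z\in\T\}$ is dense in its convex hull. We first let $\delta\to0$ to exclude gaps. We then use one value of $\delta$ to extract a path from the payments.

\begin{lemma}\label{lm:gaps}
Under the hypothesis of Theorem~\ref{thm:neg}(a), $\T$ has no gaps.
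\end{lemma}

Let $\mF$ be the linear span of the convex Lipschitz $C^2$ functions on $\R^d$, and let $h(z)=\sqrt{1+|z|^2}$. The Hessian of $h$ is positive definite, so $\mF$ contains every smooth compactly supported function: add a large multiple of $h$.

Take transformations with parameters $1/m$, with associated measures $\nu^m_{xy}$. For $f\in\mF$ the sequence $\int\nabla f\cdot d\nu^m_{xy}$ is bounded, by \eqref{eq:lin}. Let $\Lambda_{xy}f$ be its limit along a fixed free ultrafilter. Then $\Lambda_{xy}$ is linear, and:
\begin{itemize}
\item[(i)] $\Lambda_{xy}=\Lambda_{xw}+\Lambda_{wy}$ for all $x,y,w\in\T$;
\item[(ii)] $\Lambda_{xy}f=0$ if $\nabla f=0$ on $\T$;
\item[(iii)] $\nabla f(x)\cdot(y-x)\le\Lambda_{xy}f\le\nabla f(y)\cdot(y-x)$ if $f$ is convex.
\end{itemize}
For (iii) we used \eqref{eq:lin} and $K(x,\{x\})\ge1-1/m$.

\begin{claim}\label{cl:local}
If $x\ne y$ and $f\in\mF$ vanishes on the segment $S=[x,y]$, then $\Lambda_{xy}f=0$.
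\end{claim}
\begin{proof}
Fix $\epsilon>0$. It suffices to find a convex $\phi\in\mF$, constant on $S$, such that $f+\epsilon h+\phi$ is convex. Then (iii) bounds $|\Lambda_{xy}|$ by $\epsilon|y-x|$ on both $f+\epsilon h+\phi$ and $\epsilon h+\phi$, so $|\Lambda_{xy}f|\le2\epsilon|y-x|$.

Let $\eta:\R\to\R$ be convex, Lipschitz and $C^2$, with $\eta=0$ on $(-\infty,0]$, $\eta''>0$ on $(0,\infty)$, and $\eta'(1)=1$. Write $f=f_1-f_2$ with $f_1,f_2\in\mF$ convex. Let $F=f_2+Ch$, with $C$ larger than the Lipschitz constant of $f_2$, and put $\phi_0=\eta(F-\max_SF)$. This function is convex and vanishes on $S$. Outside the compact set $Q=\{F\le\max_SF+1\}$ its Hessian dominates that of $f_2$. So $f+\phi_0$ has positive semidefinite Hessian outside $Q$.

Consider the compact set of pairs $(z,v)$ with $z\in Q$, $|v|=1$ and $\partial_v^2(f+\epsilon h+\phi_0)(z)\le0$. It contains no pair with $z\in S$ and $v$ parallel to $S$, because $\partial_v^2f(z)=0$ for such pairs. For any other pair there is an affine function $\ell$ with $\ell(z)>0$ and $\partial_v\ell\ne0$ that is either negative or constant on $S$. (If $z\notin S$, separate $z$ from $S$. If $z\in S$, take $\nabla\ell$ orthogonal to $S$ but not to $v$.) Then $\eta\circ\ell$ is convex and constant on $S$, and $\partial_v^2(\eta\circ\ell)(z)>0$. By compactness, adding large multiples of finitely many such functions to $\phi_0$ gives the required $\phi$.
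\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:gaps}]
Suppose there are $x,y\in\T$ and $\theta\cdot x<t_0<t_1<\theta\cdot y$ such that no type has $\theta\cdot z\in[t_0,t_1]$. Let $\psi(z)=g(\theta\cdot z)$, where $g$ is smooth, equals $0$ below $t_0$, and equals $1$ above $t_1$. Then $\psi\in\mF$, since $g$ becomes convex after adding a multiple of $\sqrt{1+t^2}$. By (ii), $\Lambda_{xy}\psi=0$.

Pick a type $w$ off the line through $x$ and $y$. Let $\ell_x,\ell_y$ be affine functions with $\ell_x(x)=\ell_y(y)=1$, each vanishing at the other two of the points $x,y,w$. On $[x,y]$, the difference $\psi-\ell_y$ is a smooth function of $s=\ell_y$ that vanishes at $s=0$ and $s=1$. So it equals $s(1-s)\xi(s)$ for a smooth $\xi$. Put
\[
f=\ell_x\,\ell_y\,\xi(\ell_y)\,\zeta,
\]
where $\zeta$ is smooth, compactly supported, and equal to $1$ on the triangle $xyw$.

The function $f$ vanishes on $[x,w]$ and on $[w,y]$, so $\Lambda_{xy}f=0$ by Claim~\ref{cl:local} and (i). The function $\psi-\ell_y-f$ vanishes on $[x,y]$, so the claim applies to it too. Hence $\Lambda_{xy}\psi=\Lambda_{xy}\ell_y$, which is $1$ by (iii). This is a contradiction.
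\end{proof}

Now fix a transformation with $\delta<1/2$. On bounded Borel functions, $\|I-K\|\le2\delta<1$. So $K$ has the inverse $K^{-1}=\sum_{j\ge0}(I-K)^j$, and we can define a finite vector measure $\sigma_{xy}$ on $\T$ by
\begin{equation}\label{eq:sigma}
\int g\,d\sigma_{xy}=\int K^{-1}g\;d\nu_{xy}.
\end{equation}

\begin{lemma}\label{lm:flow}
If $\T$ has no gaps and $\delta<1/2$, then for all $x,y\in\T$ and every smooth compactly supported $f$,
\begin{equation}\label{eq:flow}
\int\nabla f\cdot d\sigma_{xy}=f(y)-f(x).
\end{equation}
\end{lemma}
\begin{proof}
Assume $x\ne y$, and fix $\theta$ with $\theta\cdot x<\theta\cdot y$. As there are no gaps, for each $m$ there are types $x=z_0,z_1,\dots,z_M=y$ with $0<\theta\cdot(z_{l+1}-z_l)\le1/m$. Put $S_m(G)=\sum_lG(z_l)\,\theta\cdot(z_{l+1}-z_l)$. For $\theta$-monotone $G$, summing \eqref{eq:ridge} over consecutive pairs gives
\[
0\ \le\ \int G\;\theta\cdot d\nu_{xy}-S_m(KG)\ \le\ \bigl(KG(y)-KG(x)\bigr)/m .
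\]
Let $\mathcal V$ be the uniformly closed linear span of the $\theta$-monotone functions. The functionals $S_m$ are uniformly bounded, so $\int G\,\theta\cdot d\nu_{xy}=\lim_mS_m(KG)$ for all $G\in\mathcal V$. The space $\mathcal V$ is invariant under $K$, and hence under $K^{-1}$.

Let $g:\R\to\R$ be smooth and compactly supported, and let $H(z)=g(\theta\cdot z)$. Then $H\in\mathcal V$, and taking $G=K^{-1}H$ gives
\[
\int H\;\theta\cdot d\sigma_{xy}=\lim_mS_m(H)=\int_{\theta\cdot x}^{\theta\cdot y}g(t)\,dt .
\]
So the image of $\theta\cdot\sigma_{xy}$ under $z\mapsto\theta\cdot z$ is Lebesgue measure on $[\theta\cdot x,\theta\cdot y]$. Integrating $ie^{it}$ against it shows that \eqref{eq:flow} holds for $f(z)=e^{i\theta\cdot z}$. By complex conjugation and continuity, this is true for every $\theta\in\R^d$. Fourier inversion completes the proof.
\end{proof}

Equation \eqref{eq:flow} says that $\sigma_{xy}$ is a unit flow from $x$ to $y$. We use the following special case of Smirnov's decomposition theorem, in which $\mathcal H^1$ denotes length.

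\begin{theorem}[{Smirnov \cite[Theorem C]{Smirnov93}}]\label{thm:smirnov}
Let $x\ne y$, and let $\sigma$ be a finite $\R^d$-valued Borel measure on $\R^d$ that satisfies \eqref{eq:flow}. There is a probability measure $\Pi$ on the simple curves of finite length from $x$ to $y$ such that $\int\mathcal H^1(\gamma\cap B)\,d\Pi(\gamma)\le|\sigma|(B)$ for every Borel set $B$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:neg}(a)]
By Lemmas~\ref{lm:gaps} and~\ref{lm:flow}, Theorem~\ref{thm:smirnov} applies to $\sigma_{xy}$ for any distinct types $x,y$. This measure is concentrated on $\T$. Taking $B=\R^d\setminus\T$ gives a curve of finite length from $x$ to $y$ with $\mathcal H^1(\gamma\setminus\T)=0$. Parametrized at constant speed, it is a path.
\end{proof}

\section{Limits of single-call transformations on connected type spaces}\label{sec:limits}

Theorem~\ref{thm:main} assumes separability, allows unbounded payments, and gives individual rationality only in expectation. We show that none of these can be avoided in general. Each example has a single agent with dot-product valuations and allocations $0,e_1,\dots,e_d$. Its type space is compact, linked and non-negative, and contains the zero type.

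For $s\in[0,1]^D$, let $v(s)$ be the vector of all monomials in $s$ of degree $1$, $2$ or $3$. Let $\mathcal C$ be the middle-thirds Cantor set.

\begin{theorem}\label{thm:limits}
Consider single-call transformations with parameter $\delta<1/2$.
\begin{itemize}
\item[(a)] Let $D\ge2$ and $\T=v([0,1]^D)$, a semialgebraic set of dimension $D$. Apply any transformation to the rule that picks an outcome uniformly at random. Then $\E|P|^{D/(D-1)}=\infty$ at the bid $v(s)$, for almost every $s$.
\item[(b)] Let $D=2$ and $\T=v\bigl((\mathcal C\times[0,1])\cup([0,1]\times\{0\})\bigr)$. There is no transformation.
\item[(c)] Let $\T=[0,e_1]\cup[e_1,e_2]\subset\R^2$. No transformation always charges the zero type $0$ in expectation and always gives a truthful agent non-negative utility almost surely.
\end{itemize}
\end{theorem}

Part (a) matches Corollary~\ref{cor:semi} exactly. All three spaces are connected, so they have no gaps and Lemma~\ref{lm:flow} applies. For parts (a) and (b) we show that bid-independent resampling is the only option. Write $\Delta_x$ for the unit mass at $x$.

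\begin{lemma}\label{lm:rigid}
Let $\T$ be an uncountable compact subset of $v([0,1]^D)$. Then there are a number $\lambda\ge1-\delta$ and a non-negative measure $\rho$ such that $K(x,\cdot)=\lambda\Delta_x+\rho$ for all $x\in\T$.
\end{lemma}
\begin{proof}
Any four or fewer distinct points of $\T$ are affinely independent. Indeed, a product of at most three affine functions of $s$ can vanish at all but a prescribed one of them, and such a product is an affine function of $v(s)$. So for distinct $x,y\in\T$, the orthogonal projection along $y-x$ identifies no two points of $\T$ other than $x$ and $y$.

Let $\mu=K(y,\cdot)-K(x,\cdot)$, and let $g$ be bounded, continuous and non-decreasing. By \eqref{eq:ridge}, $\int g(\theta\cdot z)\,d\mu$ is non-negative when $\theta\cdot(y-x)>0$ and non-positive when $\theta\cdot(y-x)<0$. By continuity it vanishes when $\theta\perp y-x$. By the Cram\'er--Wold theorem, the projection of $\mu$ along $y-x$ is zero. Hence $\mu=\lambda_{xy}(\Delta_y-\Delta_x)$ for some number $\lambda_{xy}$.

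Summing around triangles shows that all $\lambda_{xy}$ equal one number $\lambda$. So $\rho=K(x,\cdot)-\lambda\Delta_x$ does not depend on $x$. It is non-negative away from $x$ for every $x$, hence everywhere. Taking for $x$ a type that is not an atom of $\rho$ gives $\lambda\ge1-\delta$.
\end{proof}

In this situation $K^{-1}g=(g-\int g\,d\rho)/\lambda$, so \eqref{eq:sigma} yields
\begin{equation}\label{eq:dom}
\lambda\,|\sigma_{xy}|\ \le\ |\nu_x|+|\nu_y|+|\nu_{xy}(\T)|\,\rho .
\end{equation}
Since $k=1$, equation \eqref{eq:nu} gives, for a constant $C$ that depends only on $d$,
\begin{equation}\label{eq:single}
|\nu_y|(B)\ \le\ C\,\E_0\bigl[\,|Z_y|\,\ind\{Y\in B\}\bigr],
\end{equation}
where $Y$ is the modified bid, with law $K(y,\cdot)$.

\begin{proof}[Proof of Theorem~\ref{thm:limits}(a)]
Let $p=D/(D-1)$ and fix $x\in\T$. For $y=v(s)\neq x$ let $B_r=\{z\in\T:0<|z-y|<r\}$. The coordinates of $s$ are among those of $v(s)$, so $v^{-1}(B_r)$ lies in the ball of radius $r$ about $s$. The maximal function of a finite measure is finite almost everywhere. Hence, for almost every $s$,
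\[
|\nu_x|(B_r)+\rho(B_r)=O(r^D)\qquad\text{as }r\to0 .
\]
Fix such an $s$, and suppose that $\E_0|P|^p<\infty$ at the bid $y$. Then $\E_0|Z_y|^p<\infty$. Since $\Pr[Y\in B_r]=\rho(B_r)\to0$, H\"older's inequality and \eqref{eq:single} give
\[
|\nu_y|(B_r)\ \le\ C\,\bigl(\E_0[\,|Z_y|^p\,\ind\{Y\in B_r\}]\bigr)^{1/p}\rho(B_r)^{1/D}=o(r).
\]
By \eqref{eq:dom}, $|\sigma_{xy}|(B_r)=o(r)$. But when $r<|y-x|$, every curve from $x$ to $y$ has length at least $r$ in the punctured ball of radius $r$ about $y$. So Theorem~\ref{thm:smirnov} gives $|\sigma_{xy}|(B_r)\ge r$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(b)]
For $t\in\mathcal C$, let $x=v(0,0)$, $y=v(t,1)$ and $B_t=v(\{t\}\times(0,1))$. As $\T$ is closed, almost all the curves given by Theorem~\ref{thm:smirnov} lie in $\T$. Any curve in $\T$ from $x$ to $y$ contains $B_t$. Hence $|\sigma_{xy}|(B_t)>0$.

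If $\rho(B_t)=0$, then $K(x,B_t)=K(y,B_t)=0$, and \eqref{eq:dom} and \eqref{eq:single} give $|\sigma_{xy}|(B_t)=0$. So the finite measure $\rho$ is positive on uncountably many disjoint sets, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(c)]
Suppose there is such a transformation. Under a constant rule, truthfulness forces all bids to pay the same expected amount, which must be $0$. The types $0$ and $e_2$ have value $0$ for the allocations $0$ and $e_1$. Under either of these two constant rules, their utility is non-negative with mean zero, so it is zero almost surely.

Therefore only the allocation $e_2$ contributes to \eqref{eq:nu} for these two types. Its barycentric gradient is $e_2$. So $\nu_{xy}$, and hence $\sigma_{xy}$, has first coordinate zero for $x=0$ and $y=e_2$.

Let $f(z)=\zeta(z_1)g(z_2)$, with $\zeta$ and $g$ smooth and compactly supported. Choose $\zeta$ supported in $(-\frac14,\frac14)$ with $\zeta(0)=1$. Choose $g$ equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,2]$. Then $\partial_2f=0$ on $\T$, so the left side of \eqref{eq:flow} is $0$. The right side is $1$, a contradiction.
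\end{proof}

Separability thus cannot be deleted from Theorem~\ref{thm:main}. It is not necessary either, since a cone over the Cantor set is star-shaped but not path-separable. We leave the remaining case unresolved.

\medskip\noindent
{\bf Open Problem:} \emph{Let $\T\subset\R^d$ be compact and not path-separable. If $\T$ admits single-call transformations for all $\delta>0$, must it be star-shaped?}

\end{document}
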